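\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={(\arabic*)}}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\AGL}{\operatorname{AGL}}

\begin{document}

\title[Normal covering numbers without the classification]{Normal covering numbers for $S_n$ and $A_n$ without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma(G)$ be the least number of conjugacy classes of proper subgroups needed to cover $G$. Eberhard and Mellon found five of the eight limsups and liminfs of $\gamma(S_n)/n$ and $\gamma(A_n)/n$ along the even and the odd integers, and bounded the other three, using the classification of finite simple groups. We give a short elementary proof of their theorem. The main step is a direct construction of a $3$-cycle in a transitive group containing a permutation with nearly coprime cycle lengths. The proof also raises two of their lower bounds, $1/18$ and $1/12$, to $1/8$.
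\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite noncyclic group. A family $\cC$ of proper subgroups is a \emph{normal covering} of $G$ if each element of $G$ is conjugate to an element of some $H \in \cC$. The least size of such a family is the \emph{normal covering number} $\gamma(G)$.

Bubboloni and Praeger~\cite{BP} began the systematic study of $\gamma(S_n)$ and $\gamma(A_n)$. Together with Spiga they showed in \cite{BPS13} that both grow linearly in $n$. That proof rests on a theorem of Marggraf and avoids the classification of finite simple groups, but its constants are below $0.03$. They obtained better constants in \cite{BPS20} from the list of primitive groups containing an element with at most four cycles, which is due to Guest, Morris, Praeger, and Spiga~\cite{GMPS15,GMPS16} and depends on the classification. Problem~20.17 of the Kourovka Notebook~\cite{Kou} asks for the eight limits below, and most of it was solved by Eberhard and Mellon~\cite{EM}.

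\begin{theorem}\label{thm:limits}
The normal covering numbers of $S_n$ and $A_n$ satisfy
\begin{align*}
&\limsup_{n~\textup{even}} \gamma(S_n)/n = 1/4,
&&\limsup_{n~\textup{even}} \gamma(A_n)/n = 1/4,\\
&\limsup_{n~\textup{odd}} \gamma(S_n)/n = 1/2,
&&\limsup_{n~\textup{odd}} \gamma(A_n)/n = 1/3,\\
&\liminf_{n~\textup{even}} \gamma(S_n)/n = 1/6,
&&\liminf_{n~\textup{even}} \gamma(A_n)/n \in [1/8, 1/6],\\
&\liminf_{n~\textup{odd}} \gamma(S_n)/n \in [1/8, 1/6],
&&\liminf_{n~\textup{odd}} \gamma(A_n)/n \in [1/6, 4/15].
\end{align*}
\end{theorem}

This is \cite[Theorem~1.1]{EM}, except that there the two endpoints $1/8$ are $1/18$ (for $A_n$) and $1/12$ (for $S_n$). Our purpose is to give a simpler proof. The outside results we use are Jordan's theorem that a primitive group containing a $3$-cycle contains $A_n$, the divisor bound, and, for one of the limits, Pollard's form of the Cauchy--Davenport theorem.

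As in \cite{EM}, we show that transitive subgroups miss most elements with two, three, or four cycles, and then solve an additive problem about the intransitive subgroups. In \cite{EM} the first step needs ten families of cycle types extracted from the tables of \cite{GMPS15,GMPS16}, a separate description of the imprimitive types, and a case analysis of both lists for each lower bound. We replace all this by Proposition~\ref{prop:key}, whose proof takes about a page. The idea is that if the cycle lengths of $g$ are nearly coprime, then the smallest nonempty intersection of translates of two different cycles has size nearly dividing both lengths. It is therefore tiny, and two commutators produce a $3$-cycle.

The additive part is also shorter. A single count (Proposition~\ref{prop:II}) handles four cycles for both parities of $n$, and gives the constant $1/8$. The upper bounds and the averaging argument in Proposition~\ref{prop:I} are not new, and are proved here for completeness. We do not recover the other results of \cite{EM}, such as the exact formulas for special $n$ or the error terms of size $n^{o(1)}$.

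Throughout, $G$ is $S_n$ or $A_n$ and $n$ is large. We say that $G$ has \emph{type I} if $G = S_n$ with $n$ even or $G = A_n$ with $n$ odd, and \emph{type II} otherwise. A partition $(x_1, \dots, x_k)$ of $n$ is \emph{relevant} if $\gcd(x_1, \dots, x_k) = 1$ and $k$ is odd (for type I) or even (for type II). A permutation $g$ with $k$ cycles has sign $(-1)^{n-k}$, so the condition on $k$ says exactly that $\langle A_n, g\rangle = G$. A \emph{subsum} of a partition is the sum of some, but not all, of its parts; thus it lies in $\{1, \dots, n-1\}$. A set of integers is \emph{symmetric} if it is invariant under $s \mapsto n-s$.

\section{Upper bounds}

All the upper bounds come from one construction.

\begin{lemma}\label{lem:upper}
Let $M \subset \{1, \dots, n-1\}$ be a symmetric set containing a subsum of every relevant partition. Then $\gamma(G) \le |M|/2 + O(\log n)$.
\end{lemma}

\begin{proof}
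Take the intersections with $G$ of the following groups:
\begin{enumerate}[(a)]
\item $S_m \times S_{n-m}$ for each $m \in M$ with $m \le n/2$;
\item $S_p \wr S_{n/p}$ for each prime $p \mid n$, or instead $\AGL_1(n)$ if $n$ is prime;
\item $A_n$, if $G = S_n$.
\end{enumerate}
Let $g \in G$. If the cycle lengths of $g$ have a common prime factor then $g$ is $S_n$-conjugate into a group in (b). Otherwise either $g$ has relevant cycle type, and is $S_n$-conjugate into a group in (a), or $G = S_n$ and $g \in A_n$. Each group in (a) and (b) contains an odd permutation, so its $S_n$-conjugates are also $A_n$-conjugates.
\end{proof}

Parts (1)--(3) of the next proposition come from \cite[Theorem~A]{BP} and part (4) from \cite[Proposition~3.1]{BPS14}. Part (5) is \cite[Proposition~2.5]{EM}, which builds on a construction of Mar\'oti. As usual $\phi$ is Euler's function.

\begin{proposition}\label{prop:upper}
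Up to an error $O(\log n)$, the number $\gamma(G)$ is at most
\begin{enumerate}
\item $n/2$ in all cases;
\item $n/3$ if $G$ has type I;
\item $n/4$ if $n$ is even;
\item $(1-1/p)(1-1/q)\,n/2$ if $p$ and $q$ are distinct primes dividing $n$;
\item $n/6 + \phi(n)/2$ if $G$ has type II and $3 \mid n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:upper}. Consider a relevant partition. It has at least two parts, so for (1) we can take $M = \{1, \dots, n-1\}$. In (2) it has at least three parts, so take $M = \{m : \min(m, n-m) \le n/3\}$. For (3), some part is odd, so take the odd numbers.

For (4) take the numbers coprime to $pq$. There are parts $x$ and $y$ with $p \nmid x$ and $q \nmid y$. If neither is coprime to $pq$ then $q \mid x$ and $p \mid y$, and $x+y$ is a subsum coprime to $pq$.

For (5) take the numbers that are coprime to $n$ or divisible by $3$. If there are two parts, they are coprime to $n$. If there are at least four, then two of $0$, $x_1$, $x_1+x_2$, $x_1+x_2+x_3$ agree modulo $3$, and their difference is a subsum.
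\end{proof}

\section{Cycle types not covered by transitive subgroups}

Permutations act on the right, and $\supp u$ is the set of points moved by $u$. The following fact is classical.

\begin{lemma}\label{lem:comm}
Let $u, v \in S_n$ and $I = \supp u \cap \supp v$. Then $[u,v] = u^{-1}v^{-1}uv$ moves at most $3|I|$ points, and it is nontrivial if $I^u \ne I$. In particular it is a $3$-cycle if $|I| = 1$.
\end{lemma}

\begin{proof}
Let $\omega \notin I \cup I^u \cup I^v$. If $u$ moves $\omega$, then $\omega$ and $\omega^{u^{-1}}$ lie in $\supp u \sm I$, so $v$ fixes both, and hence $[u,v]$ fixes $\omega$. The case in which $v$ moves $\omega$ is symmetric, and the remaining case is trivial. If $u$ and $v$ commute then $u$ preserves both supports, so $I^u = I$. Finally, a nontrivial even permutation moving at most three points is a $3$-cycle.
\end{proof}

We now come to the main point of the paper. Comparing two nearest translates of a set, as in Step~3, is in the spirit of the classical arguments of Jordan and Marggraf (see \cite[\S13]{Wie}). Averaging the overlap of two supports, as in Step~4, goes back to Bochert's work on minimal degree (see \cite[\S5.4]{DM}). For Step~2 compare \cite[Section~4]{BPS13}.

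\begin{proposition}\label{prop:key}
Let $g \in S_n$ have cycle type $(x_1, \dots, x_k)$, where $k \ge 2$ and $\gcd(x_1, \dots, x_k) = 1$. Suppose that for some real $d \ge 1$ we have
\begin{enumerate}
\item $\gcd(x_i, \prod_{j \ne i} x_j) \le d$ for every $i$;
\item $s > 9d^5$ and $\gcd(s, n) \le d$ for every subsum $s$.
\end{enumerate}
Then every transitive subgroup $H \le S_n$ containing $g$ contains $A_n$.
\end{proposition}

\begin{proof}
Let $C_1, \dots, C_k$ be the orbits of $g$, with $|C_i| = x_i$. Put
\[
y_i = \prod_{j \ne i} x_j, \qquad u_i = g^{y_i}, \qquad \ell_i = x_i/\gcd(x_i, y_i).
\]
Then $\ell_i > 9d^4$, the support of $u_i$ is $C_i$, and $u_i$ acts on $C_i$ with at most $d$ cycles, all of length $\ell_i$. A prime divides $\ell_i$ only if it divides $x_i$ to a higher power than it divides any other $x_j$. Hence $\ell_1, \dots, \ell_k$ are pairwise coprime.

\smallskip
\emph{Step 1: if $\alpha \ne \beta$, the orbit of $\beta$ under $H_\alpha$ has more than $9d^4$ points.}
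Consider the graph with edges $\{\alpha^t, \beta^t\}$ for $t \in H$. By transitivity its components all have the same size. This size is greater than $1$, so it does not divide every $x_i$, and therefore some edge has $\alpha^t \in C_i$ and $\beta^t \in C_j$ with $i \ne j$. Now $u_j$ fixes $\alpha^t$ and moves $\beta^t$ around a cycle of length $\ell_j$. Conjugating by $t^{-1}$ gives the claim.

\smallskip
\emph{Step 2: $H$ is primitive.}
Suppose $B$ is a block with $1 < |B| < n$. By Step~1, $|B| > d$. The images of $B$ under $\langle g \rangle$ cover a $g$-invariant set, of size $s$ say. Since $|B|$ divides both $s$ and $n$, hypothesis (2) forces $s = n$. Thus $g$ permutes the $n/|B|$ blocks in a single cycle, so $n/|B|$ divides every $x_i$, a contradiction.

\smallskip
\emph{Step 3: there are $a, b \in H$ and $i \ne j$ with $1 \le |C_i^a \cap C_j^b| \le d^2$.}
By transitivity there are nonempty sets of the form $C_i^a \cap C_j^b$ with $a, b \in H$ and $i \ne j$. Let $I = C_i^a \cap C_j^b$ be a smallest one, and let $u$ be any power of $u_i^a$. Since $u$ moves only points of $C_i^a$,
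\[
I^u \sm I = C_j^{bu} \sm C_j^b = \bigcup_{r \ne j} \bigl(C_j^{bu} \cap C_r^b\bigr).
\]
By minimality, each set in the union is empty or has at least $|I|$ points. Hence $I^u$ is either equal to $I$ or disjoint from $I$.

The distinct images of $I$ under $\langle u_i^a \rangle$ therefore partition a union of cycles of $u_i^a$ in $C_i^a$. So $|I|$ divides $e\ell_i$ for some integer $1 \le e \le d$. Exchanging the roles of $C_i^a$ and $C_j^b$, we see that $|I|$ also divides $e'\ell_j$ for some integer $1 \le e' \le d$. As $\ell_i$ and $\ell_j$ are coprime, $|I|$ divides $ee'$, and so $|I| \le d^2$.

\smallskip
\emph{Step 4: $H$ contains a $3$-cycle.}
The supports of $u_i^a$ and $u_j^b$ meet in $I$, which is not invariant under $u_i^a$ because $0 < |I| < \ell_i$. By Lemma~\ref{lem:comm}, the support $W$ of $w = [u_i^a, u_j^b]$ satisfies $0 < |W| \le 3d^2$. Fix $\alpha \in W$ and choose $t \in H_\alpha$ uniformly at random. By Step~1, each $\beta \in W \sm \{\alpha\}$ has $\beta^t \in W$ with probability less than $|W|/(9d^4)$. Since $|W|^2 \le 9d^4$, some $t$ has $W \cap W^t = \{\alpha\}$. Then $[w, w^t]$ is a $3$-cycle, by Lemma~\ref{lem:comm} again.

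\smallskip
By Jordan's theorem \cite[Theorem~3.3A]{DM}, a primitive subgroup of $S_n$ containing a $3$-cycle contains $A_n$.
\end{proof}

\section{Lower bounds for special degrees}\label{sec:special}

We first translate Proposition~\ref{prop:key} into a statement about a set of integers. The notation introduced here remains in force in the next section.

Put $D = n^{1/16}$. The divisor bound \cite[Theorem~315]{HW} states that the number $\tau(m)$ of divisors of $m$ is $O_\eps(m^\eps)$ for every $\eps > 0$. Hence, uniformly for $1 \le m \le 2n$,
\begin{equation}\label{eq:gcd}
\#\{1 \le s \le n : \gcd(s, m) > D\} \le \tau(m)\, n/D = o(n).
\end{equation}

Fix a normal covering $\cC$ of $G$ of size $\gamma(G)$, and choose one orbit of each intransitive member of $\cC$. Let $K$ be the smallest symmetric subset of $\{1, \dots, n-1\}$ containing every $s$ in this range such that
\begin{enumerate}[(a)]
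\item $s$ is the size of a chosen orbit, or
\item $s \le 9D^{15}$, or
\item $\gcd(s, m) > D$ for some integer $m$ with $|m - n| \le 8$.
\end{enumerate}
By \eqref{eq:gcd}, conditions (b) and (c) contribute only $o(n)$ elements, so
\begin{equation}\label{eq:K}
\gamma(G) \ge |K|/2 - o(n).
\end{equation}

\begin{lemma}\label{lem:hit}
Let $(x_1, \dots, x_k)$ be a relevant partition with $k \le 4$ and $\gcd(x_i, x_j) \le D$ for all $i \ne j$. Then one of its subsums lies in $K$.
\end{lemma}

\begin{proof}
Suppose not. Some $H \in \cC$ contains an element $g$ of this cycle type. Every orbit of $H$ is a union of orbits of $g$, so $H$ is transitive by (a). By (b) and (c), Proposition~\ref{prop:key} applies with $d = D^3$. Thus $H \ge \langle A_n, g \rangle = G$, which is absurd.
\end{proof}

Let $X \subset \Z/n\Z$ be the image of $\{1, \dots, n-1\} \sm K$, so that $X = -X$ and $|X| = n - 1 - |K|$. Call $(x, y)$ a \emph{Schur pair} if $x, y, x+y \in X$ and $\gcd(x, y, n) = 1$.

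\begin{lemma}\label{lem:schur}
If $G$ has type I then there are $o(n^2)$ Schur pairs, and none of them has $y - x \in \{2, 4, 8\}$.
\end{lemma}

\begin{proof}
Represent $x$ and $y$ by integers in $\{1, \dots, n-1\}$. The involution $(x, y) \mapsto (n-y, n-x)$ preserves Schur pairs and the difference $y - x$, so it is enough to consider pairs with $z = n - x - y > 0$. Then $(x, y, z)$ is a relevant partition with no subsum in $K$. By Lemma~\ref{lem:hit}, two of its parts have a common divisor $e > D$. Two parts determine the third, so the number of possibilities is at most $3\sum_{e > D} (n/e)^2 = o(n^2)$.

Suppose $y \equiv x + h$ with $h \in \{2, 4, 8\}$. By (b) and symmetry $x < n - 8$, so $y = x + h$. Then
\[
\gcd(x, y) \le 8, \qquad \gcd(x, z) = \gcd(x, n-h), \qquad \gcd(y, z) = \gcd(y, n+h).
\]
By (c) all three are at most $D$, a contradiction.
\end{proof}

For prime degree we need the following quantitative Cauchy--Davenport theorem.

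\begin{theorem}[Pollard~\cite{Pol}]\label{thm:pollard}
Let $p$ be prime and $A, B \subset \Z/p\Z$, and let $r(c)$ be the number of pairs $(a, b) \in A \times B$ with $a + b = c$. For every integer $1 \le t \le \min(|A|, |B|)$,
\[
\sum_{c \in \Z/p\Z} \min(r(c), t) \ge t \min(p, |A| + |B| - t).
\]
\end{theorem}

\begin{proposition}\label{prop:special}
If $n$ is prime then $\gamma(S_n) \ge n/2 - o(n)$ and $\gamma(A_n) \ge n/3 - o(n)$. If $n$ is a power of $2$ then $\gamma(S_n), \gamma(A_n) \ge n/4 - o(n)$.
\end{proposition}

\begin{proof}
In each case we bound $|K|$ and apply \eqref{eq:K}. Fix a small $\eps > 0$.

\emph{Case 1: $G = S_n$ with $n$ prime, or $G = A_n$ with $n$ a power of $2$.}
Here $G$ has type II. Lemma~\ref{lem:hit}, applied to the partitions $(x, n-x)$ with $\gcd(x, n) = 1$, gives $|K| \ge \phi(n)$. This is $n - 1$ or $n/2$, respectively.

\emph{Case 2: $G = S_n$ with $n$ a power of $2$.}
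Suppose $|X| \ge (1/2 + \eps)n$. Then $X$ has at least $\eps n$ odd elements $x$, and for each of them $|X \cap (X - x)| \ge 2\eps n$. This gives at least $2\eps^2 n^2$ Schur pairs, contrary to Lemma~\ref{lem:schur} for large $n$. Hence $|K| \ge n/2 - o(n)$.

\emph{Case 3: $G = A_n$ with $n$ prime.}
Suppose $|X| \ge (1/3 + \eps)n$. By Theorem~\ref{thm:pollard} with $A = B = X$ and $t = \lfloor \eps n \rfloor$, the number of Schur pairs is
\begin{align*}
\sum_{c \in X} r(c) &\ge t\min(n, 2|X| - t) - t(n - |X|)\\
&= t \min(|X|, 3|X| - n - t) \ge t^2.
\end{align*}
Again this contradicts Lemma~\ref{lem:schur} for large $n$, so $|K| \ge 2n/3 - o(n)$.
\end{proof}

\section{Lower bounds for all degrees}

For type I we use the averaging argument of \cite[Proposition~5.4]{EM}, arranged so that the parity of $n$ plays no role.

\begin{proposition}\label{prop:I}
If $G$ has type I then $\gamma(G) \ge n/6 - o(n)$.
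\end{proposition}

\begin{proof}
Regard $X$ as a periodic subset of $\Z$, and let $\xi$, $\xi_0$, $\xi_2$ be its relative densities in $2\Z + 1$, $4\Z$, $4\Z + 2$. Thus $|X|/n = \xi/2 + \xi_0/4 + \xi_2/4$.

For odd $x$ and $h \in \{2, 4\}$, consider the list
\[
x - h, \quad x, \quad x + h, \qquad 2x - h, \quad 2x, \quad 2x + h.
\]
Any two of the first three entries are coprime and differ by $2$, $4$, or $8$, and the last three entries are their pairwise sums. By Lemma~\ref{lem:schur}, each of the three resulting triples $u, v, u+v$ has an entry outside $X$. No position in the list belongs to all three triples, so at most four of the six entries lie in $X$. Averaging over odd $x$, first with $h = 2$ and then with $h = 4$, we obtain
\[
3\xi + 2\xi_0 + \xi_2 \le 4, \qquad 3\xi + 3\xi_2 \le 4.
\]
Therefore
\[
24|X|/n = 3(3\xi + 2\xi_0 + \xi_2) + (3\xi + 3\xi_2) \le 16.
\]
So $|K| \ge n/3 - 1$, and \eqref{eq:K} gives the result.
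\end{proof}

For type II we fix two consecutive parts, as small as possible, and let the other two vary. A similar device is used for three parts in the proof of \cite[Proposition~4.1]{EM}, and averaging over translates of a Schur triple also appears in work on cube-free sets \cite[Section~2]{Ran}.

\begin{proposition}\label{prop:II}
If $G$ has type II then $\gamma(G) \ge n/8 - o(n)$.
\end{proposition}

\begin{proof}
Write $F(t) = |K \cap [1, t]|$. Let $a \le n/2 - 1$ be the least positive integer such that none of $a$, $a+1$, $2a+1$ lies in $K$. If there is no such integer, put $a = \lfloor n/2 \rfloor - 1$. For each $1 \le b < a$, one of $b$, $b+1$, $2b+1$ lies in $K$, so
\begin{equation}\label{eq:first}
F(a) + F(a+1) + F(2a+1) \ge a - 1.
\end{equation}

Put $m = n - 2a - 1 \ge 1$. We claim that, for all but $o(n)$ integers $y \in [1, m-1]$, the set $K$ contains one of
\begin{equation}\label{eq:four}
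y, \qquad y + a, \qquad y + a + 1, \qquad y + 2a + 1.
\end{equation}
This is trivial if $m \le 2$, so assume $m > 2$, in which case $a, a+1, 2a+1 \notin K$. The partition $(a, a+1, y, m-y)$ is relevant. The greatest common divisors of its pairs of parts are $1$, $\gcd(y, m)$, and those of $y$ or $m - y$ with $a$ or $a+1$. By \eqref{eq:gcd} they are all at most $D$ for all but $o(n)$ values of $y$, and then Lemma~\ref{lem:hit} gives a subsum in $K$. Up to the symmetry $s \mapsto n - s$, the subsums are $a$, $a+1$, $2a+1$, and the numbers \eqref{eq:four}. The claim follows.

Let $0 \le c \le 2a+1$. As $y$ runs over $[1, m-1]$, the number $y + c$ runs over $\{1, \dots, n-1\}$ with its first $c$ and last $2a + 1 - c$ elements removed. Since $K$ is symmetric, $y + c$ lies in $K$ exactly $|K| - F(c) - F(2a+1-c)$ times. Summing over $c = 0, a, a+1, 2a+1$ and using the claim,
\[
4|K| - 2\bigl(F(a) + F(a+1) + F(2a+1)\bigr) \ge n - 2a - o(n).
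\]
Adding twice \eqref{eq:first} gives $4|K| \ge n - o(n)$. Now apply \eqref{eq:K}.
\end{proof}

\begin{remark}
The same count, with no exceptional values of $y$, shows that a symmetric coprime-cube-free subset of $\{1, \dots, n-1\}$ in the sense of \cite[Problem~1.3]{EM} has size at most $3n/4 + O(1)$. The bound in \cite{EM} is $5n/6 + O(1)$, and the constant conjectured there is $2/3$.
\end{remark}

\section{Limits}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
\emph{The four limsups.}
Parts (1)--(3) of Proposition~\ref{prop:upper} give the upper bounds $1/2$ for $S_n$ with $n$ odd, $1/3$ for $A_n$ with $n$ odd, and $1/4$ for both groups with $n$ even. By Proposition~\ref{prop:special}, the first two values are attained along the primes and the last along the powers of $2$.

\emph{The liminfs of type I.}
Both are at least $1/6$ by Proposition~\ref{prop:I}. Proposition~\ref{prop:upper}(4) gives $\gamma(S_n) \le n/6 + O(\log n)$ for multiples $n$ of $6$, and $\gamma(A_n) \le 4n/15 + O(\log n)$ for odd multiples $n$ of $15$.

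\emph{The liminfs of type II.}
Both are at least $1/8$ by Proposition~\ref{prop:II}. Let $n$ be the product of the first $r$ odd primes if $G = S_n$, and twice this product if $G = A_n$. Then $3 \mid n$, and $\phi(n)/n = \prod_{p \mid n}(1 - 1/p) \to 0$ as $r \to \infty$. By Proposition~\ref{prop:upper}(5), both liminfs are at most $1/6$.
\end{proof}

\begin{thebibliography}{GMPS16}

\bibitem[BP11]{BP}
D.~Bubboloni and C.~E. Praeger, \emph{Normal coverings of finite symmetric and alternating groups}, J. Combin. Theory Ser. A \textbf{118} (2011), 2000--2024.

\bibitem[BPS13]{BPS13}
D.~Bubboloni, C.~E. Praeger, and P.~Spiga, \emph{Normal coverings and pairwise generation of finite alternating and symmetric groups}, J. Algebra \textbf{390} (2013), 199--215.

\bibitem[BPS14]{BPS14}
D.~Bubboloni, C.~E. Praeger, and P.~Spiga, \emph{Conjectures on the normal covering number of the finite symmetric and alternating groups}, Int. J. Group Theory \textbf{3} (2014); arXiv:1310.2911.

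\bibitem[BPS20]{BPS20}
D.~Bubboloni, C.~E. Praeger, and P.~Spiga, \emph{Linear bounds for the normal covering number of the symmetric and alternating groups}, Monatsh. Math. \textbf{191} (2020); arXiv:1903.05187.

\bibitem[DM96]{DM}
J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem[EM25]{EM}
S.~Eberhard and C.~Mellon, \emph{Normal covering numbers for $S_n$ and $A_n$ and additive combinatorics}, Bull. Lond. Math. Soc. \textbf{57} (2025), 3307--3325. Numbering follows arXiv:2410.06999.

\bibitem[GMPS15]{GMPS15}
S.~Guest, J.~Morris, C.~E. Praeger, and P.~Spiga, \emph{Affine transformations of finite vector spaces with large orders or few cycles}, J. Pure Appl. Algebra \textbf{219} (2015); arXiv:1306.1368.

\bibitem[GMPS16]{GMPS16}
S.~Guest, J.~Morris, C.~E. Praeger, and P.~Spiga, \emph{Finite primitive permutation groups containing a permutation having at most four cycles}, J. Algebra \textbf{454} (2016); arXiv:1307.6881.

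\bibitem[HW08]{HW}
G.~H. Hardy and E.~M. Wright, \emph{An introduction to the theory of numbers}, 6th ed., Oxford University Press, 2008.

\bibitem[KM]{Kou}
E.~I. Khukhro and V.~D. Mazurov (eds.), \emph{Unsolved problems in group theory: the Kourovka Notebook}, arXiv:1401.0300.

\bibitem[Pol74]{Pol}
J.~M. Pollard, \emph{A generalisation of the theorem of Cauchy and Davenport}, J. London Math. Soc. (2) \textbf{8} (1974), 460--462.

\bibitem[Ran26]{Ran}
\v{Z}.~Randjelovi\'c, \emph{3-cube-free sets in cyclic groups}, arXiv:2611.23559.

\bibitem[Wie64]{Wie}
H.~Wielandt, \emph{Finite permutation groups}, Academic Press, 1964.

\end{thebibliography}

\end{document}
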